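# Exact Weak-Coupling Upper Critical Field near the van Hove Singularity of the Square Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The upper critical field of a BCS superconductor on the square lattice is determined at weak coupling near van Hove filling. We prove matching upper and lower bounds on the linearized gap equation, with Landau quantization retained. At the singularity, $H_{c2}(T)$ rises to a plateau at a dimensionless field $64.6\,(T_c/4t)^{\sqrt2}$. The prefactor, its first correction and the curve leading to the plateau are found in closed form. Moving the Fermi level a distance $\mu$ from the singularity changes the exponent continuously from $\sqrt2$ towards 2. The change begins at $|\mu|\sim T_c^{\sqrt2}$, and the exponent is $3/2$ at $|\mu|\sim T_c$.

PACS numbers: 74.25.Op, 74.20.Fg, 71.70.Di

A saddle point on the Fermi contour of a two-dimensional metal makes the pair susceptibility diverge as the square of a logarithm. Such a van Hove singularity (vHs) has long been discussed as a source of high transition temperatures [1]. Dias and Wheatley [2] noticed that it also changes the orbital response. For a saddle point with momentum cutoffs, treated in Gorkov's semiclassical approximation [3], they found $H_{c2}(0)\propto T_c^{\sqrt2}$ instead of the usual $T_c^2$. Their analytic argument is a variational lower bound, supported by a numerical solution. It gives no upper bound, no exact prefactor and no formula for the curve at intermediate temperatures.

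Dias later treated power-law singularities in an isotropic model [4]. Maśka and Mierzejewski solved the gap equation numerically on finite lattices with the full Peierls phases, and found upward curvature near half filling [5]. Quasiclassical theory has been developed for general Fermi surfaces [6] and applied to the saddle points of CsV$_3$Sb$_5$ [7]. Published rigorous treatments hold the coupling fixed and let the field tend to zero [8]. To our knowledge, none of these works establishes the $\sqrt2$ law from both sides or in the presence of Landau levels.

Here we do both for the nearest-neighbor square lattice. We also obtain the prefactor and the dependence on temperature and doping.

Let the hopping be $t$ and the on-site attraction $U$, and set $4t=k_B=1$. The field enters through $b=eHa_0^2/\hbar c$, the phase around a plaquette of side $a_0$:
$$
(\mathcal H_b\varphi)(\mathbf r)=-\tfrac14\sum_{|\mathbf r'-\mathbf r|=1}e^{ib\,\mathbf r\wedge\mathbf r'/2}\varphi(\mathbf r').
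$$
At $b=0$ the band is $E=-\frac12(\cos k_1+\cos k_2)=-\cos x\cos y$, where $x,y=(k_1\pm k_2)/2$. The vHs lies at $E=0$.

Put $z=\mu+i\omega$, with $\omega>0$ a fermionic Matsubara frequency, and $g_b=(z-\mathcal H_b)^{-1}\delta_{\mathbf 0}$. By magnetic translation and inversion symmetry, the Green functions at $z$ and $\bar z$ are $e^{ib\,\mathbf r\wedge\mathbf r'/2}$ times $g_b(\mathbf r-\mathbf r')$ and its conjugate. The linearized gap equation is therefore exactly
$$
\Delta(\mathbf r)=U\sum_{\mathbf r'}e^{ib\,\mathbf r\wedge\mathbf r'}K_b(\mathbf r-\mathbf r')\Delta(\mathbf r'),\qquad K_b=2T\sum_{\omega>0}|g_b|^2 . \tag{1}
$$
Let $\lambda$ be the top of the spectrum of this kernel. The normal state is unstable when $U\lambda>1$. We drop the subscript when $b=0$, and write $\chi=\sum_{\mathbf r}K(\mathbf r)$.

With $\gamma$ Euler's constant, define
$$
T_*=\frac{\pi T}{2e^{\gamma}},\quad X_*^2=\frac{b}{4e^{\gamma+\pi/2}},\quad N=\frac{|\mu+i\pi T|}{T},\quad \rho=\frac{bN}{T},
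$$
$$
\ell=\ln\frac4{T_*},\quad L=\ln\frac{16}{X_*^2},\quad d=\ln\frac4{|\mu|},\quad \Lambda=\ell-\frac L2=\ln\frac{X_*}{T_*}.
$$
Our central result is the following. *Fix $0<\varepsilon\le1$. If $T$ is small enough and*
$$
|\mu|\le T^{\varepsilon},\qquad \rho\le\ell^{-2}, \tag{2}
$$
*then*
$$
\pi^2\lambda=\pi^2\chi-2\Lambda_+^2-2\sqrt{\kappa\Lambda_+}+O(1),\qquad \kappa=7\zeta(3)+\frac{\pi^3}{4}. \tag{3}
$$
Here $u_+=\max(u,0)$. All error terms, and the positive constants $C$ and $c$ below, depend only on $\varepsilon$. At $\mu=0$, condition (2) admits fields up to $b\sim T/\ell^2$, far above the usual scale $T^2$.

We begin at zero field. The density of states is $(2/\pi^2)\ln(4/|E|)+O(|E|)$ within the band. Integrating it against $|z-E|^{-2}$ gives, for $\omega\le1$,
$$
\|g\|^2\equiv\sum_{\mathbf r}|g|^2=\frac{2}{\pi\omega}\Big[\ln\frac4{|z|}+O(|z|^{1/2})\Big].
$$
Also $\|g\|^2\le\omega^{-2}$, so $\|g\|^2\le C\ell/\omega$ at all frequencies. Frequency sums are done by partial summation, using $2\pi T\sum_{0<\omega<\Omega}\omega^{-1}=\ln(\Omega/T_*)+O(T/\Omega)$. This yields
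$$
\pi^2\chi=\ell^2-(\ell-d)_+^2+O(1). \tag{4}
$$
The zero-field transition is at $U\chi(T_c)=1$.

Next we show that $g_b$ may be replaced by $g$ in Eq. (1). As in gauge-covariant perturbation theory [9], we start from
$$
g_b-g=(z-\mathcal H_b)^{-1}(\mathcal H_b-\mathcal H_0)g .
$$
In momentum space $g=1/D$ with $D=z-E$, and each hop in $\mathcal H_b$ shifts the transverse momentum by $\pm b/2$. Write $c_j=\cos k_j$, $s_j=\sin k_j$ and
$$
u_j=\tfrac12c_j(1-\cos\tfrac b2),\quad v_j=\tfrac12s_j\sin\tfrac b2,\quad Q_j=(D-u_j)^2-v_j^2 .
$$
Adding the four hops gives the identity
$$
-2(\mathcal H_b-\mathcal H_0)g=c_1\frac{u_2(D-u_2)+v_2^2}{DQ_2}+c_2\frac{u_1(D-u_1)+v_1^2}{DQ_1}+is_1v_2\Big(\frac1{Q_2}-\frac1{Q_1}\Big).
$$
Since $|D|\ge\omega\gg b$, we have $|Q_j|\ge c|D|^2$. The most singular terms carry a factor $E$, because
$$
c_1s_2^2+c_2s_1^2=(c_1+c_2)(1-c_1c_2),\qquad s_1^2-s_2^2=c_2^2-c_1^2 .
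$$
In particular $|Q_1-Q_2|\le Cb^2(|D|+|E|)$. The right side of the identity is thus at most $Cb^2(|D|+|E|)/|D|^3\le Cb^2|z|\omega^{-2}|g|$. Hence
$$
\|g_b-g\|\le C\frac{b^2|z|}{\omega^3}\|g\|,\qquad \sum_{\mathbf r}|K_b-K|\le C\ell\rho^2 . \tag{5}
$$
The second bound follows from the first by Cauchy–Schwarz, and it bounds the change in $\lambda$. A Zeeman energy of order $b$ changes each Green function by a relative amount $O(b/\omega)$ in norm. It therefore changes $\lambda$ by $O(\ell\rho)$ and leaves Eq. (3) intact.

We now reduce the problem to one dimension, as in Ref. [2]. Use coordinates $m,n=r_1\pm r_2$, and set $K(m,n)=0$ for odd $m+n$; this only adds an equivalent copy of the problem. The function $K(m,n)$ is nonnegative, even in each variable and symmetric under $m\leftrightarrow n$. Passing to the Landau gauge and Fourier transforming in $m$ gives the operator
$$
(\mathcal K\Delta)(X)=\sum_n\widetilde K(X+\tfrac12nb,n)\,\Delta(X+nb),\qquad \widetilde K(q,n)=\sum_mK(m,n)\cos mq \tag{6}
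$$
on the real line. Equivalently, $\mathcal K=\sum K(m,n)e^{i(mX+nP)}$ with $P=-ib\,\partial_X$. Put $\chi_n=\widetilde K(0,n)$, so that $|\widetilde K(q,n)|\le\chi_n$.

Two moment bounds will be used:
$$
\sum_{m,n}K(m,n)|mn|\le\frac{C\ell N}{T},\qquad \sum_nn^2\chi_n\le\frac C{T^2}. \tag{7}
$$
For the first, the relation $E_xE_y=EE_{xy}$ gives $\partial_x\partial_yg=E_{xy}g^2(1+2Eg)$. So $|\partial_x\partial_yg|\le5|z|\omega^{-2}|g|$, and Parseval and Cauchy–Schwarz apply. The second follows from $\int dy\,E_y^2|g|^4\le C\omega^{-3}$.

Clearly $\mathcal K\le\chi$. In the oscillator ground state $\langle e^{i(mX+nP)}\rangle=e^{-b(m^2+n^2)/4}$, so $\langle\mathcal K\rangle\ge\chi-Cb/T^2$. This proves Eq. (3) when $\Lambda$ is bounded above. From now on $\Lambda$ exceeds a large constant.

To estimate the kernel, write $\widetilde K(q,n)=2T\sum_{\omega>0}p(q,n)$ and $p_n=p(0,n)$, where
$$
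p(q,n)=\int_0^{2\pi}\frac{dx}{2\pi}\,g(x+q,n)\,\overline{g(x,n)} .
$$
Take $n\ge1$ and $0\le q\le2$. Put $a=\cos x$, $\nu=\omega n$ and $\sigma=q|z|/\omega\nu$. The integral over $y$ is elementary:
$$
g(x,n)=\frac{(\operatorname{sgn}a)^n\,i^{\,n-1}e^{in\theta}}{|a|\cos\theta},\qquad \sin\theta=\frac z{|a|},
$$
with $\theta=\alpha+i\beta$, $\beta>0$ and $|\alpha|<\pi/2$. The relation $\sinh\beta\cos\alpha=\omega/|a|$ implies
$$
\sinh\beta\ge\frac\omega{|a|},\qquad |a\cos\theta|=|a^2-z^2|^{1/2}\ge\frac{\omega}{\min(1,\sinh\beta)} . \tag{8}
$$
It follows that $|g|^2\le C\nu^{-1/2}|a^2-z^2|^{-3/4}$. For $\nu<|\mu|$ this gives $p_n\le C(\nu|\mu|)^{-1/2}$, and so
$$
2T\sum_{0<\omega<|\mu|/n}p_n\le C/n. \tag{9}
$$

For $\nu\ge|\mu|$ we have
$$
|g|\le\frac{C|a|}{a^2+\nu^2},\qquad |\partial_ag|\le\frac{C|z|/\omega}{a^2+\nu^2}. \tag{10}
$$
The first bound is immediate for $|a|\ge5\nu$. For smaller $|a|$, Eq. (8) gives $|g|\le|a|\omega^{-2}\sinh\beta\min(1,\sinh\beta)e^{-n\beta}\le C|a|/\nu^2$. The same bound holds throughout the disc of radius $\omega/2$ about $z$. The second then follows from Cauchy's estimate and the homogeneity relation $a\partial_ag=-g-z\partial_zg$.

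Integrating over $x$, we obtain for $\nu\ge|\mu|$
$$
p_n\le\frac C\nu,\qquad p_n-p(q,n)\le\frac{C\sigma^2}\nu,\qquad p_n=\frac2\pi\mathsf K_1(2\nu)+O\Big(\frac{|z|^2}{\nu^3}\Big), \tag{11}
$$
where $\mathsf K_1$ is a modified Bessel function. The middle estimate uses $p_n-p(q,n)=\frac12\|g(\cdot+q,n)-g(\cdot,n)\|^2$. For the last, note that $|g|^2=a^{-2}e^{-2\nu/|a|}+O(|z|^2a^{-4}e^{-c\nu/|a|})$ when $|a|\ge2|z|$, and use Eq. (10) elsewhere. Restricting the integral to $|a|\ge5\nu$ also shows that $p_n\ge c/\nu$ for $|\mu|\le\nu\le1/10$.

We need one decay estimate, again for $\nu\ge|\mu|$:
$$
|p(q,n)|\le\frac{C}{\nu\sqrt R},\qquad R=\min\Big\{\sigma^{1/8},\ \nu^{-1/2},\ (\nu/|\mu|)^{1/2}\Big\}. \tag{12}
$$
We may assume that $R$ is large. If $q\ge\nu R$, Eq. (10) gives $|p|\le Cq^{-1}\ln(2+q/\nu)$, which suffices.

Otherwise $|z|/\omega>R^7$, so $|z|\simeq|\mu|$, and the decay comes from oscillation. The integrand has period $\pi$, and we measure $x$ from a zero of $a$. Keep only those $x$ for which both $|x|$ and $|x+q|$ lie in $[\nu/R,2\nu R]$. By Eq. (10) and Cauchy–Schwarz, the rest contributes at most $C/(\nu\sqrt R)$.

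The retained set consists of at most three intervals. On it $|x|$ and $|z/x|$ are $O(1/R)$, so $\alpha(x)=(\mu/|x|)[1+O(R^{-2})]$, and this expansion may be differentiated. The integrand is $\mathcal Ae^{i\Theta}$, with $\Theta=n[\alpha(x+q)-\alpha(x)]$ and
$$
|\mathcal A|\le\frac C{\nu^2},\quad |\mathcal A'|\le\frac{CR}{\nu^3},\quad |\Theta'|\ge\frac{c\,n|\mu|q}{(\nu R)^3}\ge\frac{c\,\sigma}{\nu R^3},\quad |\Theta''|\le\frac{CR}{\nu}|\Theta'| .
$$
When $x$ and $x+q$ have the same sign, the bounds on $\Theta$ hold because $\alpha''$ keeps its sign between them. When they have opposite signs, the two terms of $\Theta'$ add. One integration by parts bounds the integral by $CR^5/(\nu\sigma)\le C/(\nu R^3)$, which proves Eq. (12).

The top of the spectrum will turn out to be that of $\chi-f(X)-f(P)$, where
$$
f(X)=\sum_n\chi_n(1-\cos nX)=\chi-\sum_n\widetilde K(X,n).
$$
Sum Eqs. (9) and (11) over frequency, using $p_n\le C\nu^{-4}$ for $\omega>1$. For $n\ge1$ the result is
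$$
\pi^2\chi_n=\frac{w(Tn)}n+e_n,\qquad |e_n|\le\frac{C\ell}{n}\min\Big(1,\frac{N^2}{n^2}\Big), \tag{13}
$$
$$
w(u)=4\pi u\sum_{j\ge0}\mathsf K_1\big(2\pi(2j+1)u\big)=\Big(\ln\frac2{\pi u}\Big)_++O(e^{-|\ln u|}).
$$
The function $w$ is decreasing. Its asymptotic form follows from $\mathsf K_1=-\mathsf K_0'$ and the summation rule above.

Put $X_1=T^{\varepsilon/4}/N$. Condition (2) gives $X_*N\le CT^{\varepsilon/2}$, so $\ln(X_1/X_*)\ge c\ell$. For $|X|\le X_1$, the terms $e_n$ contribute $O(\ell N|X|)$ to $f$. Replacing the sum over $n$ by an integral costs $O(\ell^2|X|)$. Since $\int_0^\infty(1_{\tau<1}-\cos\tau)\,d\tau/\tau=\gamma$, we find
$$
\pi^2f(X)=\big[\ln(|X|/T_*)\big]_+^2+O(1),\qquad |X|\le X_1. \tag{14}
$$

Both bounds on $\lambda$ come from a single positive function. Let $\bar X=\max(|X|,T_*)$, $s=\ln(\bar X/X_*)$ and $\eta=(\kappa\Lambda)^{-1/2}$, and take
$$
\phi(X)=e^{-s/2-h(s)},\qquad h'(s)=\frac{\eta s}{\sqrt{1+A\eta^2s^2}},\qquad h(0)=0 . \tag{15}
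$$
Here $A\ge16$ is a large absolute constant. The factor $|X|^{-1/2}$ is familiar from Hardy-type inequalities [10]. Beyond $T_*$, the logarithmic slope of $\phi$ lies between $-3/4$ and $-1/4$.

Call a jump $X\to X+nb$ *short* if $|n|b\le\bar X/2$, and *long* otherwise. For short jumps, $|\phi(X+nb)/\phi(X)-1|\le C|n|b/\bar X$. For long jumps, $\phi(X+nb)/\phi(X)$ has bounded mean over each dyadic range of $n$.

We must evaluate
$$
J(X)=\pi^2\frac{[f(P)\phi](X)}{\phi(X)}=\pi^2\sum_n\chi_n\Big[1-\frac{\phi(X+nb)}{\phi(X)}\Big].
$$
By the two properties just stated, the terms $e_n$ contribute $O(\ell\rho)$. The function $[1-\phi(X+y)/\phi(X)]/y$ has supremum and total variation $O(1/T)$. Replacing the sum by an integral therefore costs $O(\ell b/T)$.

Take $X\ge0$ and put $\Phi(\tau)=\phi(X+\bar X\tau)/\phi(X)$ and $\xi=\ln(2b/\pi T\bar X)$. Then
$$
J=\int\frac{d\tau}{|\tau|}\,(\xi-\ln|\tau|)_+\,[1-\Phi(\tau)]+O(1).
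$$
Split $1-\Phi=1_{|\tau|>1}+(1_{|\tau|<1}-\Phi)$. The second part is integrable against $(1+|\ln|\tau||)\,d\tau/|\tau|$, uniformly in $X$. Hence
$$
J=\xi_+^2+\xi_+I+O(1),\qquad I=\int\frac{d\tau}{|\tau|}\big[1_{|\tau|<1}-\Phi(\tau)\big]=O(1). \tag{16}
$$
For the pure power $\Phi=|1+\tau|^{-1/2}$, the ranges $\tau>0$, $-1<\tau<0$ and $\tau<-1$ contribute $-2\ln2$, $-2\ln2$ and $-\pi$. Their sum is $I_0=-\pi-4\ln2$. The scale $X_*$ was defined so that $\xi+I_0/2=\Lambda-s$.

For $|s|\le\Lambda/2$, the substitution $u=\ln|1+\tau|$ gives
$$
I-I_0=\int du\,M(u)\big[1-e^{h(s)-h(s+u)}\big]+O(e^{-\Lambda/8}),
$$
$$
M(u)=\frac1{2|\sinh(u/2)|}+\frac1{2\cosh(u/2)} .
$$
The remainder comes from the flat part of $\phi$. The weight $M$ is even, and $\int u^2M\,du=28\zeta(3)+\pi^3=4\kappa$. Expanding the exponential, with $|h'|\le1/4$, $0<h''\le\eta$ and $h'''=O(\eta^2)$, we get
$$
I-I_0=2\kappa(h''-h'^2)+O(h'^4)+O(\eta^2).
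$$
The constant in $O(h'^4)$ does not depend on $A$.

Now define $V=\pi^2f(X)+J(X)-2\Lambda^2-2\sqrt{\kappa\Lambda}$. Put $\vartheta=Ah'^2$, so that $h'^2=\eta^2s^2(1-\vartheta)$ and $h''=\eta(1-\vartheta)^{3/2}$. For $|s|\le\Lambda/2$ and $|X|\le X_1$, Eqs. (14) and (16) give
$$
V=2s^2\vartheta-2\kappa\Lambda(\eta-h'')+O(s^2\vartheta/A)+O(1).
$$
The second term is at most $3\vartheta/\eta$ in magnitude. This is below $s^2\vartheta/2$ when $s^2\ge6/\eta$, and below $18A$ otherwise. For large $A$, therefore, $s^2\vartheta-C\le V\le3s^2\vartheta+C$.

For $|s|>\Lambda/2$ we have instead $V=(\Lambda+s)^2+(\Lambda-s)_+^2-2\Lambda^2+O(\Lambda)$, which lies between $s^2/2$ and $4s^2$. Altogether,
$$
-C\le V\le C(1+\eta^2s^4),\qquad |X|\le X_1. \tag{17}
$$

For the lower bound on $\lambda$, use $\phi$ as a trial state. Replacing $e^{i(mX+nP)}$ by $e^{imX}e^{inP}$ costs at most $b|mn|/2$ in norm. By Eq. (7) and the evenness of $K$,
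$$
\mathcal K=\chi-f(X)-f(P)+\sum K(m,n)(1-\cos mX)(1-\cos nP)+O(\ell\rho).
$$
We have
$$
\int|X|\,\phi(X)\,|\phi(X+y)-\phi(X)|\,dX\le C|y|\,\|\phi\|^2 ,
$$
by the short-jump bound for $|X|\ge2|y|$ and by Cauchy–Schwarz elsewhere. So the cross term also has expectation $O(\ell\rho)$.

The measure $\phi^2dX$ is proportional to $e^{-2h}ds$, in which $\langle\eta^2s^4\rangle=O(1)$. The flat part $|X|<T_*$ has weight $O(e^{-c\Lambda})$. The region $|X|>X_1$ has weight $O(e^{-c\ell})$, and there $V\le C\ell^2$. Thus $\langle V\rangle\le C$, which is the lower bound in Eq. (3).

For the upper bound, let $\widehat K$ be $\widetilde K$ with its entries for $n\ne0$ replaced by their absolute values. This cannot lower the top of the spectrum. It also makes the kernel $\pi$-periodic in $q$, because $\widetilde K(q+\pi,n)=(-1)^n\widetilde K(q,n)$.

Localize with a $\pi$-periodic family of Lipschitz cutoffs whose squares sum to one. The standard localization error is $O(b^2\sum n^2\chi_n)=O(\rho^2)$, so we need only consider states supported in $|X|\le2$. For these, apply the Schur test, that is, the inequality $2|\Delta_1\Delta_2|\le|\Delta_1|^2\phi_2/\phi_1+|\Delta_2|^2\phi_1/\phi_2$. It gives
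$$
\lambda\le\sup_{|X|\le2}\ \sum_n\widehat K(X+\tfrac12nb,n)\frac{\phi(X+nb)}{\phi(X)}+O(1).
$$

For long jumps, bound $\widehat K$ by $\chi_n$. For short jumps, replace its first argument by $X$, at a cost $O(b\sum K|mn|)$. Put $\delta_n=\chi_n-\widehat K(X,n)$, which obeys $0\le\delta_n\le|X|\sum_mK(m,n)|m|$. The sum is then at most
$$
\chi-\sum_n\delta_n-\frac{J}{\pi^2}+\sum_{\rm long}\delta_n-\sum_{\rm short}\delta_n\Big[\frac{\phi(X+nb)}{\phi(X)}-1\Big]+O(\ell\rho).
$$
The last two sums are bounded by $C\sum\delta_n|n|b/\bar X=O(\ell\rho)$. It remains to show that
$$
\pi^2\sum_n\delta_n+J\ge2\Lambda^2+2\sqrt{\kappa\Lambda}-C,\qquad |X|\le2 . \tag{18}
$$

Suppose first that $q=|X|\le X_1$. We show that the absolute values make almost no difference. Put $n_1=T^{\varepsilon/8-1}$. For $|n|>n_1$, use $\widehat K-\widetilde K\le q\sum_mK|m|$. By Eq. (7), these terms total at most $Cq\ell N/(Tn_1)=o(1)$.

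For $1\le n\le n_1$ the kernel is positive, as we see by dividing the frequencies into three classes.

* Those with $\nu<|\mu|$ contribute $O(1/n)$, by Eq. (9).
* Those with $\nu\ge|\mu|$ and $\sigma\ge1$ have $\nu\le qN\le T^{\varepsilon/4}$. They contribute $O(1/n)$ by Eq. (12), since each term of $R^{-1/2}$ sums geometrically over dyadic ranges of $\omega$.
* The remaining ones contribute at least $2T\sum p_n-C/n$, by Eq. (11). They include the whole range $T^{\varepsilon/8}\le\nu\le1/10$, which supplies at least $c\ell/n$.

The third class dominates at small $T$. Hence $\sum\delta_n=f(X)+o(1)$, and Eq. (18) follows from Eq. (17).

Suppose next that $X_1\le q\le2$, and put $q'=\min(q,1/N)$. Every $p_n-|p(q,n)|$ is nonnegative, so we may keep only the terms with $\omega<q'$ and $|z|\le\nu\le q'|z|/\omega$. There, Eqs. (11) and (12) give $p_n-|p|=1/\pi\nu$, with relative errors that decay as powers away from the two ends of the range of $\nu$. Summing over both signs of $n$ gives at least $(2/\pi\omega)[\ln(q'/\omega)-C]$. Therefore
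$$
\pi^2\sum_n\delta_n\ge\ln^2(q'/T)-C\ell,\qquad J\ge(\Lambda-s)_+^2-C\ell .
$$
If $q'=q$, the total is at least $2\Lambda^2+s^2-C\ell$, with $s\ge c\ell$. If $q'=1/N$, condition (2) gives $\ln(q'/T)\ge\max(2\Lambda,\varepsilon\ell/2)$. In both cases Eq. (18) holds with a margin $c\ell^2$. This completes the proof of Eq. (3).

We can now read off the phase boundary. Let $\ell_c$ be the value of $\ell$ at $T_c$. Assume $|\mu|\le T_c^{2\varepsilon}$ and $T\ge T_c^2$, which covers all temperatures considered below. Put
$$
S=\frac{\pi^2}2\big[\chi(T)-\chi(T_c)\big]=\frac12\big[\ell^2-\ell_c^2-(\ell-d)_+^2+(\ell_c-d)_+^2\big]+O(1).
$$
The condition $U\lambda=1$ reads $\Lambda^2+\sqrt{\kappa\Lambda}=S+O(1)$. For large $S$ this gives
$$
b_{c2}(T)=\pi^2e^{\pi/2-\gamma}\,T^2\exp\Big[2\sqrt S-\sqrt\kappa\,S^{-1/4}+O(S^{-1/2})\Big]. \tag{19}
$$
Within the domain (2), the normal state is unstable below this band of fields and stable above it. The requirement of large $S$ excludes only a window $1-T/T_c\lesssim1/\ell_c$.

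At $\mu=0$ and fixed $T/T_c<1$, Eq. (19) becomes
$$
b_{c2}=\pi^2e^{\pi/2-\gamma}\,T^2\exp\Big[2\sqrt{\ell_c\ln(T_c/T)}\Big]\,[1+o(1)] . \tag{20}
$$
At any fixed fraction of $T_c$, the field is thus of order $T_c^{2-o(1)}$. The exponent $\sqrt2$ emerges only at much lower temperatures.

To follow the curve there, hold $b$ fixed in Eqs. (3) and (4). The quadratic terms have $\ell$-derivative
$$
2[\min(\ell,d)-2\Lambda]=2\ln(1/\rho)+O(1).
$$
They are stationary where $2\Lambda=\min(L,d)$, and they differ from their stationary value by $O(\ln^2\rho)$. The threshold condition becomes
$$
\tfrac12\big[L^2-(L-d)_+^2\big]-\sqrt{2\kappa\min(L,d)}=\ell_c^2-(\ell_c-d)_+^2+O(\ln^2\rho).
$$
Consequently, for $|\ln\rho|\ll\sqrt{\ell_c}$ within the domain (2), the curve lies on a plateau,
$$
b_{c2}=64\,e^{\gamma+\pi/2}\exp\Big[-L_0-\sqrt{\frac{2\kappa}{\min(L_0,d)}}+O\Big(\frac{\ln^2\rho}{\ell_c}\Big)\Big], \tag{21}
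$$
$$
L_0=\begin{cases}\sqrt2\,\ell_c, & d\ge\sqrt2\,\ell_c,\\[2pt] d/2+\ell_c^2/d, & \ell_c\le d\le\sqrt2\,\ell_c,\\[2pt] 2\ell_c-d/2, & d\le\ell_c .\end{cases}
$$
At the vHs, with $\rho=\ell^{-2}$ and the hopping restored, this is
$$
\frac{eH_{c2}a_0^2}{\hbar c}=64\,e^{\gamma+\pi/2}\Big(\frac{\pi T_c}{32e^{\gamma}t}\Big)^{\sqrt2}\exp\Big[-\Big(\frac{\sqrt2\,\kappa}{\ell_c}\Big)^{1/2}+O\Big(\frac{\ln^2\ell_c}{\ell_c}\Big)\Big]. \tag{22}
$$
Numerically, the right side is $64.6\,(T_c/4t)^{\sqrt2}\exp(-4.78/\sqrt{\ell_c})$ to this accuracy.

If $|\mu|=T_c^{\,v}$, the plateau field scales with exponent $\sqrt2$ for $v\ge\sqrt2$, $v/2+1/v$ for $1\le v\le\sqrt2$, and $2-v/2$ for $0<v\le1$. Reference [2] placed the disappearance of the anomaly at $|\mu|\sim T_c$. We find that the $\sqrt2$ law needs the stricter condition $|\mu|\lesssim T_c^{\sqrt2}$. For $|\mu|>T_c$, Eq. (21) gives $b_{c2}\simeq2\pi^2e^{\pi/2-\gamma}T_c^2/\sqrt{|\mu|}$. This restores the $T_c^2$ law, with the enhancement that a quasiclassical average over the Fermi contour would suggest [6,7].

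The same method solves the $T=0$ equation of Ref. [2] asymptotically. Its kernel is $[\ln(2p_o/H|x+x'|)]_+/(2|x-x'|)$ for $|x-x'|>x_o$, where $p_o$ and $x_o$ are cutoffs. Put $u=\ln(|x|/x_o)$, $u'=\ln(p_o/H|x|)$ and $x'=x(1+\tau)$. Acting on $|x|^{-1/2}e^{-h}$, the kernel multiplies it by $u'(u-I/2)+O(1+u'e^{-u})$ when $u,u'\ge0$, and by $O(u+u')$ otherwise.

The Schur test with $h=0$ bounds the top eigenvalue above by $\frac14(u+u'-I_0/2)^2+O(1)$. The function $h$ of Eq. (15), centered at $u=u'$ with $\eta=(u+u')^{-1/2}$, gives a trial state within $O(\sqrt{u+u'})$ of this bound. For coupling $g_0$ in that model,
$$
H_{c2}(0)=4e^{\pi/2}\,\frac{p_o}{x_o}\,e^{-2/\sqrt{g_0}}\,[1+o(1)],
$$
which is 5.2 times the variational estimate given there.

These results have a simple geometric interpretation. Near a saddle point, use the logarithms of the two inverse momenta as coordinates. At $\mu=0$, the states that pair at temperature $T$ fill a triangle of area $\ell^2/2$. A field removes two corners, each of area $\Lambda^2/2$, and at low temperature only a square of area $L^2/4$ is left. Equating this to $\ell_c^2/2$ gives the exponent $\sqrt2$.

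The scale $X_*$ is the one in Beckner's sharp logarithmic uncertainty principle [11], which in our notation reads $\ln|X|+\ln|P|\ge\ln X_*^2$. That bound is approached by states spread widely in $\ln|X|$. The squared logarithms confine this spreading, and the resulting zero-point energy is the term $2\sqrt{\kappa\Lambda}$.

In conclusion, Eq. (3) fixes the weak-coupling upper critical field near the vHs from both sides, with Landau quantization included. It establishes the $\sqrt2$ law with its prefactor and first correction, and it extends the law to other temperatures and fillings. The result concerns the linearized BCS equation for the nearest-neighbor band, so fluctuations and competing orders are not included. The corrections decay slowly, and the formulas should be read as asymptotic. For the lattice model we make no claim beyond the plateau edge $\rho=\ell^{-2}$. At still lower temperatures, individual Landau levels can make the transition oscillatory and reentrant [12].

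---

[1] J. E. Hirsch and D. J. Scalapino, Phys. Rev. Lett. **56**, 2732 (1986); J. Labbé and J. Bok, Europhys. Lett. **3**, 1225 (1987).

[2] R. G. Dias and J. M. Wheatley, Solid State Commun. **98**, 859 (1996); arXiv:cond-mat/9507139.

[3] L. P. Gorkov, Sov. Phys. JETP **10**, 593 (1960); E. Helfand and N. R. Werthamer, Phys. Rev. **147**, 288 (1966).

[4] R. G. Dias, arXiv:cond-mat/0010179.

[5] M. M. Maśka and M. Mierzejewski, arXiv:cond-mat/0005142; M. Mierzejewski and M. M. Maśka, Phys. Rev. B **60**, 6300 (1999).

[6] T. Kita and M. Arai, Phys. Rev. B **70**, 224522 (2004).

[7] R. Chapai, A. E. Koshelev *et al.*, arXiv:2411.16625.

[8] R. L. Frank, C. Hainzl and E. Langmann, arXiv:1706.05686; A. Deuchert, C. Hainzl and M. Maier, arXiv:2105.05623.

[9] G. Nenciu, J. Math. Phys. **43**, 1273 (2002).

[10] R. L. Frank, E. H. Lieb and R. Seiringer, J. Amer. Math. Soc. **21**, 925 (2008).

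[11] W. Beckner, Proc. Amer. Math. Soc. **123**, 1897 (1995). For $[X,P]=ib$ the sharp constant is $\ln2b+\psi(1/4)$, with $\psi$ the digamma function. The proof above does not use this inequality.

[12] L. W. Gruenberg and L. Gunther, Phys. Rev. **176**, 606 (1968); M. Rasolt and Z. Tešanović, Rev. Mod. Phys. **64**, 709 (1992).
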